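\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hG}{\widehat G}
\newcommand{\m}{^{-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Bounded orbits and invariant splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
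\maketitle

\begin{abstract}
Let $T$ be a minimal irreducible tree with an action of a finitely generated group $G$, and let $\Phi$ be any subgroup of $\Out(G)$. We show that the deformation space of $T$ contains a $\Phi$-invariant tree if and only if $\Phi$ multiplies translation lengths in $T$ by a bounded factor. In particular, every almost acylindrical splitting over infinite groups can be deformed to one which is invariant under all automorphisms preserving its deformation space. Guirardel and Levitt obtained such splittings as trees of cylinders, under hypotheses on $G$ and on edge groups which are not needed here. We also answer, in the negative, their question about maximal acylindrical trees.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

What JSJ theory attaches to a finitely generated group $G$ is usually a whole \emph{deformation space} $\cD$, the set of all trees with a given family of elliptic subgroups \cite{Fo,GL07,GL17}. The group $\Out(\cD)$ of outer automorphisms preserving this family acts on $\cD$. If it fixes a tree, it can be analysed in terms of vertex groups and twists. Such a tree need not exist, as Outer Space shows.

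The standard source of invariant trees is the \emph{tree of cylinders} $T_c$ of Guirardel and Levitt \cite{GL11}. It is defined from an admissible equivalence relation on edge stabilizers, it depends only on $\cD$, and it belongs to $\cD$ exactly when cylinders are bounded. The main theorems of \cite{GL11} establish this boundedness, under ellipticity assumptions, for elementary splittings of relatively hyperbolic groups, abelian splittings of CSA groups, and cyclic splittings of commutative transitive groups. Further classes, such as $K$-CSA groups, are treated in \cite{GL17}.

The purpose of this paper is to determine exactly when an irreducible deformation space contains an invariant tree. There is no equivalence relation, and no hypothesis on $G$ or on stabilizers. We write $\ell_T(g)$ for the translation length of $g$ in $T$.

\begin{thmintro}\label{thm_main}
Let $G$ be finitely generated, let $T$ be a minimal irreducible $G$-tree with deformation space $\cD$, and let $\Phi$ be any subgroup of $\Out(G)$. The following are equivalent:
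\begin{enumerate}
\item $\cD$ contains a $\Phi$-invariant tree;
\item $\cD$ contains a $\Phi$-invariant tree, each of whose edge stabilizers fixes an edge of $T$;
\item there is $C$ such that $\ell_T(\phi(g))\le C\,\ell_T(g)$ for all $\phi\in\Phi$ and $g\in G$.
\end{enumerate}
If vertex stabilizers of $T$ are finitely generated, they are also equivalent to:
\begin{enumerate}
\item[4.] $\Phi$ preserves $\cD$, and $\sup_{\phi\in\Phi}\ell_T(\phi(g))<\infty$ for each $g\in G$.
\end{enumerate}
\end{thmintro}

Condition 3 says that $\Phi$ has bounded orbits for the Lipschitz metric of \cite{Me}. Deformation spaces are usually not locally finite, and bounded orbits may well be infinite. Irreducibility cannot be dropped (Subsection \ref{sec_bs}).

Condition 3 is automatic in the acylindrical case. A tree is \emph{almost acylindrical} if all sufficiently long segments have finite pointwise stabilizer.

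\begin{thmintro}\label{thm_acyl}
Let $G$ be finitely generated, and let $T$ be a minimal $G$-tree in which every edge stabilizer has a bounded fixed point set. This holds for instance if $T$ is almost acylindrical with infinite edge stabilizers. Then the deformation space $\cD$ of $T$ contains an $\Out(\cD)$-invariant tree, each of whose edge stabilizers fixes an edge of $T$.
\end{thmintro}

For any admissible relation, the fixed point set of $G_e$ lies in the cylinder of $e$. So Theorem \ref{thm_acyl} applies whenever $T_c$ belongs to $\cD$, in particular in Theorems 2 and 3 of \cite{GL11}. It also applies to every splitting of a hyperbolic group over infinite quasiconvex subgroups, since these have finite height \cite{GMRS}.

\begin{example*}
Let $G=V_1*_{B_1}V_2*_AV_3*_{B_2}V_4$, where $A$ is infinite and embeds into $V_2$ through $B_1$ and into $V_3$ through $B_2$. Assume that all inclusions are proper and malnormal. The fixed point set of a non-trivial element embeds into the quotient graph, so the Bass--Serre tree is $3$-acylindrical and Theorem \ref{thm_acyl} applies. On the other hand, any admissible relation makes $A,B_1,B_2$ equivalent. The non-elliptic group $B_1*_AB_2$ then preserves a cylinder, so no tree of cylinders of this splitting lies in its deformation space.
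\end{example*}

The control of edge stabilizers in these theorems yields invariant JSJ trees over arbitrary families.

\begin{thmintro}\label{thm_jsj}
Let $G$ be finitely generated. Let $\cA$ be a family of subgroups stable under conjugation and taking subgroups, and let $\cH$ be any conjugacy-invariant family of subgroups. Let $\Phi\subset\Out(G)$ preserve $\cA$ and $\cH$, and let $T$ be a minimal JSJ tree over $\cA$ relative to $\cH$.

If $T$ is almost acylindrical with infinite edge stabilizers, there is a $\Phi$-invariant JSJ tree. For any irreducible $T$, there is a $\Phi$-invariant JSJ tree if and only if Condition 3 of Theorem \ref{thm_main} holds.
\end{thmintro}

Trees of cylinders are also functorial and have compatibility properties. We make no such claim for our trees. They have one more feature in the examples of \cite{GL11}: the collapsed tree of cylinders dominates every almost acylindrical tree dominated by $T$. Guirardel and Levitt ask whether a maximal almost acylindrical tree in this sense always exists \cite[Section 6]{GL11}. It does not.

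\begin{thmintro}\label{thm_nomax}
The group $G=\langle a,b,t\mid [t,[a,b]]=1\rangle$ acts on a tree $T$ which dominates two acylindrical trees $T_1,T_2$, such that no almost acylindrical tree dominates both $T_1$ and $T_2$.
\end{thmintro}

Several cases of Theorem \ref{thm_main} were known. Fixed points for finite groups were found by Culler, Khramtsov and Zimmermann in Outer Space \cite{Cu,Kh,Zi}, and by Hensel and Kielak in outer spaces of free products \cite{HK}. Guirardel and Levitt treated finite solvable groups acting on non-ascending spaces \cite[Corollary 8.4]{GL07}. When $T$ is locally finite, the existence of an invariant tree follows from the theorem of Mosher, Sageev and Whyte on quasi-actions \cite{MSW}; see also \cite{Cl}.

The main new step is to show that a group with bounded orbits has a finite orbit. We take a tree with as many orbits of edges as possible in a bounded set, and use ultralimits, which are also used for the Lipschitz metric in \cite{Me}. We must then pass from a subgroup of finite index to the whole group. For this we use tracks and structure trees \cite{Du,DD}, with a surgery modelled on the least area disc argument \cite{MY} and on Kropholler's corner argument \cite{Kr}. This last step is related to panel collapse \cite{HT} and to Kropholler's conjecture, recently proved by Petrosyan \cite{Pe}, but it uses neither.

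Section \ref{sec_prel} restates Theorem \ref{thm_main} in terms of group extensions. Section \ref{sec_blow} deals with vertex groups which fix an end. The finite orbit is found in Section \ref{sec_finite}, and the fixed point in Section \ref{sec_cuts}. Theorems \ref{thm_acyl} and \ref{thm_jsj} are proved in Section \ref{sec_jsj}, and Theorem \ref{thm_nomax} in Section \ref{sec_ex}.

\section{Preliminaries}\label{sec_prel}

\subsection{Trees}

Throughout, $G$ is finitely generated. Trees are simplicial, with edges of length $1$, and vertices of valence $2$ are allowed. Actions have no inversion; we subdivide when necessary. Maps between trees send vertices to vertices and are linear on edges. We say that $T$ \emph{dominates} $S$ if there is an equivariant map $T\to S$. A tree is \emph{irreducible} if there are two hyperbolic elements with disjoint axes. The \emph{deformation space} of $T$ is the set of minimal trees having the same elliptic subgroups as $T$.

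For $\alpha\in\Aut(G)$, let $T^\alpha$ be $T$ with the action precomposed by $\alpha$. The tree $T$ is \emph{invariant} under $\alpha$ if $T^\alpha$ is equivariantly isomorphic to $T$.

We use the following standard facts, see \cite{CM} and \cite[Sections 2--4]{GL07}.
\begin{enumerate}
\item[(F1)] A minimal $G$-tree is cocompact, and any equivariant map to it is onto. An equivariant map between cocompact trees with the same elliptic subgroups is a quasi-isometry, so it identifies their ends.
\item[(F2)] Let $T,S$ be minimal, with $T$ irreducible. If $C\m\ell_T\le\ell_S\le C\ell_T$, then $S$ is irreducible and lies in the deformation space of $T$ \cite[Theorem 3.8]{GL07}.
\item[(F3)] A minimal irreducible tree has no non-trivial equivariant automorphism. Any non-trivial tree obtained from it by collapsing edges is minimal and irreducible.
\item[(F4)] If a group acts on a tree, its quotient by the subgroup generated by elliptic elements is the fundamental group of the quotient graph.
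\end{enumerate}

\begin{lem}\label{lem_lip}
Given a cocompact $G$-tree $T$ and $C>0$, there is $L$ with the following property. If $T$ dominates $S$ and $\ell_S\le C\ell_T$, there is an $L$-Lipschitz equivariant map $T\to S$.

If vertex stabilizers of $T$ are finitely generated, one may replace $\ell_S\le C\ell_T$ by the condition that $\ell_S\le C$ on a certain finite subset of $G$, depending only on $T$.
\end{lem}

A sharp form of the first assertion is proved in \cite{Me} for irreducible trees in a common deformation space.

\begin{proof}
Let $x_1,\dots,x_p$ represent the orbits of vertices of $T$. For $i\le p$, let $\Sigma_i$ be $G_{x_i}$, or a finite generating set of $G_{x_i}$ for the second assertion. Let $\Sigma_{p+1},\dots,\Sigma_q$ be singletons whose union generates $G$. The function $\ell_T$ is bounded on all sets $\Sigma_i$ and $\Sigma_i\Sigma_j$. So in both cases we have a bound $C'$ for $\ell_S$ on these sets, independent of $S$.

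Let $A_i\subset S$ be the fixed point set of $\Sigma_i$, or its axis if $\Sigma_i$ consists of a hyperbolic element. If $A_i$ and $A_j$ are at distance $d>0$, there are $g\in\Sigma_i$ and $h\in\Sigma_j$ whose fixed sets or axes are at distance $d$, and then $\ell_S(gh)\ge2d$. By Helly's property, some vertex $x$ is within $C'$ of every $A_i$. The generators of $G$ move $x$ by at most $3C'$. Sending $x_i$ to the projection of $x$ onto $A_i$ defines the required map.
\end{proof}

\subsection{Reduced trees}\label{sec_red}

Let any group $P$ act cocompactly on a tree $Y$. An oriented edge $e$ with origin $v$ is \emph{ascending} if $P_e=P_v$. If the endpoints of such an edge are in distinct orbits, collapsing its orbit does not change the elliptic subgroups. After finitely many of these \emph{elementary collapses} the tree is \emph{reduced}: every ascending edge projects to a loop. A reduced tree is minimal.

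Suppose that $Y$ is reduced. For each orbit of vertices at which some ascending edge starts, \emph{select} one orbit of such edges. Exactly one selected edge starts at each of these vertices $v$. Following selected edges from $v$ gives a ray fixed by $P_v$; we denote its end by $\xi(v)$. Let $\overline Y$ be the tree obtained by collapsing all selected edges. It has two types of vertices:
\begin{itemize}
\item those coming from a single vertex of $Y$, whose stabilizer fixes no edge of $Y$;
\item those coming from a subtree on which $\xi(v)$ is constant; the stabilizer of such a vertex is the stabilizer of the end $\xi(v)$.
\end{itemize}

\subsection{Extensions and quasi-actions}

Given a deformation space $\cD$, let $\cK$ be the family of subgroups of $G$ which fix an edge in every tree of $\cD$. A \emph{$\cK$-tree} is a tree whose edge stabilizers in $G$ belong to $\cK$. The family $\cK$ is stable under taking subgroups and under automorphisms preserving $\cD$. It contains every elliptic subgroup which fixes an end, since such a group fixes a ray. Reduced trees of $\cD$ are $\cK$-trees, because a map from a reduced tree to another tree of $\cD$ collapses no edge \cite[Remark 3.7]{GL07}.

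\begin{thm}\label{thm_ext}
Let $G$ be a finitely generated normal subgroup of a group $\hG$. Let $T$ be a minimal irreducible $G$-tree, with deformation space $\cD$. Assume that there is $C$ such that $\ell_T(\alpha g\alpha\m)\le C\ell_T(g)$ for all $\alpha\in\hG$ and $g\in G$. Then the action of $G$ on some $\cK$-tree of $\cD$ extends to $\hG$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm_main} from Theorem \ref{thm_ext}]
Clearly $2\Rightarrow1$. A $\Phi$-invariant tree of $\cD$ has a $\Phi$-invariant length function, bi-Lipschitz to $\ell_T$, so $1$ implies $3$ and $4$. With finitely generated vertex stabilizers, $4\Rightarrow3$ follows from Lemma \ref{lem_lip} applied to the trees $T^\alpha$. For $3\Rightarrow2$, note that the centre of $G$ acts trivially on $T$ by (F3). Apply Theorem \ref{thm_ext} to the group of inner automorphisms of $G$, with $\hG$ the preimage of $\Phi$ in $\Aut(G)$.
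\end{proof}

Until the end of Section \ref{sec_cuts}, we assume the hypotheses of Theorem \ref{thm_ext}. We fix a vertex $x_0\in T$.

Let $S$ be an irreducible $G$-tree, and let $g,h$ have disjoint axes in $S$. The set of points of $S$ moved a given bounded amount by both $g$ and $h$ is bounded. Since $T$ is cocompact, we deduce:
\begin{equation}\label{eq_close}
\text{the $L$-Lipschitz $G$-maps $T\to S$ are uniformly close to each other,}
\end{equation}
for any given $L$.

By (F2), conjugation by $\hG$ preserves $\cD$. By Lemma \ref{lem_lip}, there are uniformly Lipschitz maps $f_\alpha:T\to T$, for $\alpha\in\hG$, such that $f_\alpha(gx)=\alpha g\alpha\m f_\alpha(x)$. We choose them so that $f_1=\mathrm{id}$ and $f_{g\alpha}=gf_\alpha$ for $g\in G$. The maps $f_\alpha f_{\alpha\m}$ and $f_{(\alpha\beta)\m}f_\alpha f_\beta$ are $G$-equivariant, so they are uniformly close to the identity by \eqref{eq_close}. Thus the $f_\alpha$ are uniform quasi-isometries, and $f_\alpha f_\beta$ is uniformly close to $f_{\alpha\beta}$. In particular, $\hG$ acts on the ends of $T$.

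We write $\alpha x$ for $f_\alpha(x)$, and we call $E\subset\hG$ \emph{bounded} if $Ex_0$ is bounded. Conjugates of bounded subgroups are bounded. A subgroup of $G$ is bounded if and only if it is elliptic in $T$.

\begin{lem}\label{lem_equiv}
Let $G\subset G'\subset\hG$. Suppose that $G'$ acts on a tree $S$ which is irreducible as a $G$-tree, and let $p:T\to S$ be a $G$-map. There is $c$ such that $d(p(\alpha x),\alpha p(x))\le c$ for all $\alpha\in G'$ and $x\in T$. If $S\in\cD$, a subgroup of $G'$ is elliptic in $S$ if and only if it is bounded.
\end{lem}

\begin{proof}
Apply \eqref{eq_close} to the $G$-maps $\alpha\m\circ p\circ f_\alpha$. If $S\in\cD$, then $p$ is a quasi-isometry.
\end{proof}

\section{Vertex groups fixing an end}\label{sec_blow}

We shall twice obtain an invariant tree which fails to be in $\cD$ only because some vertex groups fix an end of $T$. The next proposition corrects this.

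\begin{prop}\label{prop_blow}
Let $G\subset G'\subset\hG$, and let $G'$ act on a tree $S$. Assume that, as a $G$-tree, $S$ is a $\cK$-tree obtained by collapsing edges in some $R\in\cD$, and that each vertex stabilizer $G_v$ fixes a point or an end of $T$. Then the action of $G$ on some $\cK$-tree of $\cD$ extends to $G'$.
\end{prop}

Since $G$ fixes no point and no end of $T$, the tree $S$ is non-trivial, hence minimal and irreducible.

\begin{lem}\label{lem_edge}
For every edge $\eps$ of $S$, the group $G'_\eps$ is bounded.
\end{lem}

\begin{proof}
Let $p:T\to S$ be a $G$-map factoring through $R$. The preimage $I$ of the midpoint of $\eps$ is bounded by (F1). Choose $x^\pm\in T$ such that the points $p(x^\pm)$ lie on opposite sides of $\eps$, at distance $>c$ from it, with $c$ as in Lemma \ref{lem_equiv}. For $\alpha\in G'_\eps$, the points $p(\alpha x^\pm)$ also lie on opposite sides of $\eps$. So the segment $[\alpha x^-,\alpha x^+]$ meets $I$. Its length is bounded independently of $\alpha$.
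\end{proof}

\begin{lem}\label{lem_vertex}
Let $v$ be a vertex of $S$ such that $P=G_v$ is not elliptic in $T$. Then $\widehat P=G'_v$ acts on a tree $Y_v$ whose elliptic subgroups are exactly the bounded subgroups of $\widehat P$.
\end{lem}

\begin{proof}
The group $P$ acts cocompactly on the preimage of $v$ in $R$ without fixing a point, so it contains a hyperbolic element. It therefore fixes exactly one or two ends of $T$. Let $\xi$ be one of them. Since $\widehat P$ normalizes $P$, the stabilizer $P^+$ of $\xi$ in $\widehat P$ has index at most $2$.

Let $h$ be the height function on $T$ which vanishes at $x_0$ and increases with unit speed towards $\xi$. Define $\chi:P\to\Z$ by $h(px)=h(x)+\chi(p)$. Conjugation by $P^+$ preserves the set $\ker\chi$ of elliptic elements, and the set of hyperbolic elements translating towards $\xi$. So it preserves $\chi$.

\emph{We first extend $\chi$ to $P^+$.} Let $B$ be the stabilizer in $P^+$ of an edge incident to $v$. It is bounded by Lemma \ref{lem_edge}. There are finitely many $P$-orbits of edges at $v$, so $Q=PB$ has finite index in $P^+$. As $\chi$ vanishes on $P\cap B$, the formula $\chi_Q(pb)=\chi(p)$ defines a homomorphism on $Q$. It satisfies $h(\alpha x_0)=\chi_Q(\alpha)+O(1)$, so it vanishes on bounded subgroups.

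Let $\widehat\chi$ be the transfer of $\chi_Q$ to $P^+$, divided by $[P^+:Q]$. The transfer of $\alpha$ is a sum of terms $\chi_Q(r_i\m\alpha^{k_i}r_i)$, with $\sum k_i=[P^+:Q]$ and with all $k_i=1$ if $\alpha\in P$. Hence $\widehat\chi$ is a homomorphism with infinite cyclic image, which extends $\chi$ and vanishes on bounded subgroups. Any $\alpha\in P^+$ may be written $pbr$, with $p\in P$, $b\in B$ and $r$ in a fixed finite set. It follows that
\begin{equation}\label{eq_height}
h(\alpha x_0)=\widehat\chi(\alpha)+O(1)\qquad(\alpha\in P^+).
\end{equation}

\emph{We now write $P^+$ as an ascending HNN extension.} Let $N=\ker\widehat\chi$, and let $\tau$ be such that $\lambda=\widehat\chi(\tau)>0$ generates the image of $\widehat\chi$. For $\alpha\in N$, the sequence $(\alpha\tau^nx_0)_{n\ge0}$ has uniformly bounded steps, and heights $\lambda n+O(1)$. Its $n$-th term is therefore uniformly close to the point at distance $\lambda n$ from $\alpha x_0$ on the ray $[\alpha x_0,\xi)$. Comparing with the case $\alpha=1$, we get
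\[
d(\alpha\tau^nx_0,\tau^nx_0)\le\max\{0,\ d(\alpha x_0,x_0)-2\lambda n\}+O(1).
\]
So there is a bounded set $E_0\subset N$ with the following property. For every bounded $E\subset N$, the set $\bigcup_{n\ge0}\tau^{-n}E\tau^n$ is bounded, and $\tau^{-n}E\tau^n\subset E_0$ for $n$ large.

Let $A$ be the subgroup generated by the bounded set $\bigcup_{n\ge0}\tau^{-n}E_0\tau^n$. Any two points of $Ax_0$ are joined within $Ax_0$ by a sequence with uniformly bounded steps, and $h$ is bounded on $Ax_0$. Hence the rays from all these points to $\xi$ have merged at some fixed height, and $A$ is bounded. We have $\tau\m A\tau\subset A$, and every bounded subset of $N$ lies in some $\tau^nA\tau^{-n}$. Thus $P^+$ is the ascending HNN extension of $A$ with stable letter $\tau$. The elliptic subgroups of its Bass--Serre tree are the bounded ones. If $\widehat P=P^+$, we take this tree as $Y_v$.

If $\widehat P\ne P^+$, then $P$ fixes two ends and preserves a line. The orbit $P^+x_0$ stays near this line, so $N$ is bounded by \eqref{eq_height}. Being the largest bounded subgroup of $P^+$, it is normal in $\widehat P$. The quotient contains $\Z$ with index $2$, so it acts on a line with finite stabilizers. We take this line as $Y_v$.
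\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_blow}]
Replace each vertex $v$ as in Lemma \ref{lem_vertex} by $Y_v$, equivariantly with respect to $G'$. By Lemma \ref{lem_edge}, each edge $\eps$ at $v$ can be attached to a point of $Y_v$ fixed by $G'_\eps$. A subgroup of $G$ is elliptic in the resulting tree if and only if it is elliptic in $T$. The stabilizer in $G$ of an edge of $Y_v$ is elliptic in $T$ and fixes an end of $T$, so it belongs to $\cK$. The minimal $G$-subtree is $G'$-invariant because $G$ is normal. It is the required tree.
\end{proof}

\section{From bounded orbits to finite orbits}\label{sec_finite}

\begin{prop}\label{prop_finite}
There is a normal subgroup $G_0\subset\hG$ of finite index, containing $G$, such that the action of $G$ on some $\cK$-tree of $\cD$ extends to $G_0$.
\end{prop}

The idea is that a limit of trees has at least as many orbits of edges as the trees converging to it. Among trees for which this number is maximal, the quotient graph is therefore locally constant. Stabilizers may still vary, but only along ascending edges, and this variation disappears when such edges are collapsed.

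\subsection{Marked trees}

Let $\cV$ be the set of maximal elliptic subgroups of $G$ whose fixed point set in $T$ is bounded. It depends only on $\cD$, so it is invariant under $\hG$. Its members are vertex stabilizers of $T$, so they form finitely many conjugacy classes, represented by $V_1,\dots,V_k$ (possibly $k=0$). Each is its own normalizer in $G$, since the normalizer preserves a bounded subtree.

A \emph{marked tree} is a $G$-tree $S$ with the same elliptic subgroups as $T$, together with an equivariant map $m$ from $\cV$ to its vertex set, such that no proper invariant subtree contains $m(\cV)$. It is the union of its minimal subtree and of the segments joining the points $m(V)$ to that subtree, so it is cocompact. The stabilizer of $m(V)$ is $V$. Fix such a map $m_0$ for $T$.

Let $\cB$ be the set of marked trees which satisfy
\begin{gather*}
C\m\ell_T(g)\le\ell_S(\alpha g\alpha\m)\le C\ell_T(g),\\
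d_S\bigl(m(\alpha V\alpha\m),m(\alpha V'\alpha\m)\bigr)\le C\bigl(d_T(m_0(V),m_0(V'))+1\bigr)
\end{gather*}
for all $\alpha\in\hG$, $g\in G$ and $V,V'\in\cV$. The point $f_\alpha(m_0(V))$ is fixed by $\alpha V\alpha\m$, so it is uniformly close to $m_0(\alpha V\alpha\m)$. After increasing $C$, we may therefore assume $(T,m_0)\in\cB$. The group $\hG$ acts on $\cB$ by twisting actions and markings.

The number of orbits of edges is bounded on $\cB$. Indeed, the minimal subtree of $S$ is a uniformly Lipschitz image of $T$ by Lemma \ref{lem_lip}, and the distance from $m(V_i)$ to this subtree is at most $d_S(m(V_i),gm(V_i))$ for any fixed hyperbolic $g$. Let $\cB_{\max}\subset\cB$ be the set of marked trees for which this number is largest. It is non-empty and $\hG$-invariant.

\begin{lem}\label{lem_limit}
Let $(S_n,m_n)$ be a sequence in $\cB_{\max}$. There are a graph $\widetilde\Gamma$ with a free action of $G$ and finite quotient $\Gamma$, and vertices $y_1,\dots,y_k$ of $\widetilde\Gamma$, with the following property. For infinitely many $n$, there is an equivariant simplicial map $q_n:\widetilde\Gamma\to S_n$ which induces an isomorphism $\Gamma\to S_n/G$ and satisfies $q_n(y_i)=m_n(V_i)$.
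\end{lem}

The graph $\widetilde\Gamma$ need not be connected.

\begin{proof}
Choose vertices $x_n\in S_n$ such that the sequences $d(x_n,gx_n)$ and $d(x_n,m_n(V))$ are bounded for each $g$ and each $V$. One may take $x_n=m_n(V_1)$ if $k>0$, and use Lemma \ref{lem_lip} otherwise.

Fix a non-principal ultrafilter $\omega$, and consider the ultralimit of the pointed trees $(S_n,x_n)$. Its vertices are sequences of vertices at bounded distance from $x_n$. Two of them are equal (resp.\ adjacent) if their terms are equal (resp.\ adjacent) for $\omega$-almost all $n$. It is a $G$-tree with length function $\lim_\omega\ell_{S_n}$, because $\ell(g)=\max\{0,d(x,g^2x)-d(x,gx)\}$ in any tree. By (F2), it has the same elliptic subgroups as $T$. Let $S$ be its smallest invariant subtree containing the image of $m=(m_n)$. Then $(S,m)\in\cB$.

Let $\Gamma=S/G$, with its edges oriented. Choose a lift $\tilde v=(\tilde v_n)$ of each vertex $v$. For each edge $e$ from $v$ to $w$, choose $g_e\in G$ such that $[\tilde v,g_e\tilde w]$ is a lift of $e$. Let $\widetilde\Gamma$ have vertices $(g,v)$ for $g\in G$, and an edge from $(g,v)$ to $(gg_e,w)$ for each $g$ and $e$. Then $q(g,v)=g\tilde v$ defines a map onto $S$. Choose $y_i$ with $q(y_i)=m(V_i)$.

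For almost all $n$, the formula $q_n(g,v)=g\tilde v_n$ defines a simplicial map $\widetilde\Gamma\to S_n$ with $q_n(y_i)=m_n(V_i)$. Take a finite subgraph of $\widetilde\Gamma$ which maps onto $\Gamma$, and whose image under $q$ is connected and meets its translates by the generators of $G$. These properties follow from finitely many equalities $q(y)=q(y')$, so they hold for almost all $q_n$. The image of $q_n$ is then an invariant subtree containing $m_n(\cV)$, so $q_n$ is onto.

The induced surjection $\Gamma\to S_n/G$ is injective on edges, because $S\in\cB$ and $S_n\in\cB_{\max}$. The two graphs have the same first Betti number by (F4), so it is also injective on vertices.
\end{proof}

\subsection{Finiteness}

Given $S\in\cB_{\max}$, perform elementary collapses until it becomes a reduced tree $R\in\cD$. Then select ascending edges and form $\overline R$ as in Subsection \ref{sec_red}. Let $\mathcal R$ be the set of isomorphism classes of $G$-trees $\overline R$ obtained in this way, allowing all possible choices. It is $\hG$-invariant.

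\begin{lem}
The set $\mathcal R$ is finite.
\end{lem}

\begin{proof}
Otherwise, take pairwise non-isomorphic trees $\overline R_n$, obtained from $S_n\in\cB_{\max}$ through reduced trees $R_n$. Apply Lemma \ref{lem_limit} and pass to a subsequence. We may assume that $\overline R_n$ is obtained from $S_n$ by collapsing the edges lying above a subgraph $\Delta\subset\Gamma$ independent of $n$. We include all vertices of $\Gamma$ in $\Delta$. Let $\bar q_n:\widetilde\Gamma\to\overline R_n$ be the map induced by $q_n$.

For each component $\Delta_j$ of $\Delta$, choose a vertex $z_j\in\widetilde\Gamma$ above it, and let $P_{j,n}$ be the stabilizer of $\bar q_n(z_j)$. The vertex set of $\overline R_n$ is $\bigsqcup_jG/P_{j,n}$. Any vertex $y$ of $\widetilde\Gamma$ is joined to some $gz_j$ by a path lying above $\Delta$. So $\bar q_n(y)=g\,\bar q_n(z_j)$, with $g$ and $j$ independent of $n$. Since edges of $\overline R_n$ are images of edges of $\widetilde\Gamma$, the $G$-tree $\overline R_n$ is determined by the groups $P_{j,n}$. We reach a contradiction by showing that there are only finitely many possibilities for each of them.

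Suppose first that $\Delta_j$ is a tree. No loop was collapsed in it, so $P_{j,n}$ fixes exactly one point of $R_n$. Therefore $P_{j,n}\in\cV$, and $\bar q_n(z_j)$ is the image of $m_n(P_{j,n})$. Hence some $y_i$ lies above $\Delta_j$, and the stabilizer of $\bar q_n(y_i)$ is $V_i$. It follows that $P_{j,n}$ is conjugate to $V_i$ by an element which depends on $i$ and $j$ but not on $n$.

Otherwise, $P_{j,n}$ is the stabilizer of an end of $R_n$, hence of an end of $T$. Fix a homotopically non-trivial loop in $\Delta_j$, and lift it to a path from $z_j$ to $tz_j$, with $t\in G$. Then $t\in P_{j,n}$ for all $n$, and $t$ is hyperbolic by (F4). So $P_{j,n}$ is the stabilizer of one of the two ends of the axis of $t$ in $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_finite}]
Let $G_0$ be the kernel of the action of $\hG$ on $\mathcal R$, and take $\overline R\in\mathcal R$. It is a $\cK$-tree, and its vertex stabilizers fix a point or an end of $T$. In particular it is non-trivial, hence irreducible. For each $\alpha\in G_0$, there is an automorphism of $\overline R$ which is equivariant with respect to conjugation by $\alpha$. It is unique by (F3), so the action of $G$ extends to $G_0$. Now apply Proposition \ref{prop_blow}.
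\end{proof}

\section{The invariant tree}\label{sec_cuts}

Replacing $T$ by the tree given by Proposition \ref{prop_finite}, we now assume that $T$ is a $\cK$-tree on which $G_0$ acts. By Lemma \ref{lem_equiv}, the family of subgroups of $G_0$ which are elliptic in $T$ is invariant under $\hG$. In this section, translates and stabilizers are taken in $G_0$ unless otherwise stated.

\subsection{Cuts}

Let $F=\hG\times_{G_0}T$. This is a finite disjoint union of $G_0$-trees permuted by $\hG$, one of which is $T$. Let $\Omega$ be its vertex set. Stabilizers of points of $\Omega$ are elliptic in $T$, so there is a $G_0$-equivariant retraction $r$ from $\Omega$ to the vertex set of $T$.

We build a simplicial $2$-complex $X$ with vertex set $\Omega$. First add to $F$ all $\hG$-translates of the edges $\{x,r(x)\}$, for $x\notin T$. Each edge $xy$ of the resulting graph determines a loop $x,y,r(y),\dots,r(x),x$, going through $T$ from $r(y)$ to $r(x)$. These loops normally generate the fundamental group, and they form finitely many orbits. Cone off one loop in each orbit from one of its own vertices, and add all $\hG$-translates of the simplices so created.

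The complex $X$ is simply connected, $\hG$ acts on it, and $G_0$ acts cocompactly. For the metric of the $1$-skeleton, $r$ is Lipschitz and moves points by at most $1$. So $T\subset X$ is a quasi-isometry, and we identify the Gromov boundary $\partial X$ with the set of ends of $T$.

For $U\subset\Omega$, we write $U^c$ for its complement, $K_U$ for its stabilizer, and $\delta U$ for the set of edges of $X$ joining $U$ to $U^c$. Two sets $U,W$ \emph{cross} if $U\cap W$, $U\setminus W$, $W\setminus U$, $U^c\cap W^c$ are all non-empty. Otherwise they are \emph{nested}.

\begin{dfn}
A \emph{cut} is a non-empty proper subset $U\subset\Omega$ such that:
\begin{enumerate}
\item the translates of $U$ are pairwise nested;
\item any two points of $\Omega$ are separated by only finitely many translates of $U$;
\item $K_U$ is elliptic in $T$.
\end{enumerate}
\end{dfn}

The set of cuts is invariant under $\hG$ and under complementation. By 2, the set $\delta U$ consists of finitely many $K_U$-orbits, so it is bounded by 3. Thus each $\xi\in\partial X$ lies on one side of $U$: we write $\xi\in U$ if all points of $\Omega$ close enough to $\xi$ are in $U$.

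An edge $e$ of $T$ gives two complementary cuts with the same stabilizer as $e$, namely the preimages under $r$ of its two half-trees. We call them the \emph{cuts of $e$}.

Recall the \emph{structure tree} \cite[Section II.1]{DD}. Consider a family of pairwise nested non-empty proper subsets of $\Omega$, stable under complementation, such that any two points are separated by only finitely many of them. It is then the set of oriented edges of a tree, and there is a natural map $\pi$ from $\Omega$ to the vertex set of this tree, such that each member is the preimage of the corresponding half-tree.

\subsection{Efficient cuts}

Let $\mu$ be a symmetric $\hG$-invariant function on $\Omega\times\Omega$, with values in $\N$ or $\N^2$, supported on finitely many orbits. If $A,B\subset\Omega$ are invariant under a subgroup $J\subset G_0$, we set
\[
e_J(A,B)=\sum_{(x,y)}\mu(x,y)\cdot\#\{gJ\in G_0/J : x\in gA,\ y\in gB\},
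\]
the sum being over representatives of the $G_0$-orbits in $\Omega\times\Omega$. This is symmetric in $A$ and $B$. The \emph{weight} of a cut is $e_{K_U}(U,U^c)$. It is finite, and invariant under $\hG$ and under complementation.

First let $\mu_1$ be the indicator function of pairs of adjacent vertices of $X$, and let $w_1$ be the associated weight. Let $M$ be the maximum of $w_1$ over cuts of edges of $T$.

A \emph{test} is a triple $(K,a,b)$, where $K$ is the stabilizer of an edge of $F$, and $a,b\in\Omega\cup\partial X$ are fixed by $K$. A cut $U$ \emph{solves} the test if $K_U=K$, $a\in U$ and $b\notin U$. Let $\cC$ be the set of cuts $U$ with $w_1(U)\le M$ which minimize $w_1$ among the solutions of some test. It is invariant under $\hG$ and under complementation.

\begin{lem}\label{lem_tracks}
The set $\cC$ consists of finitely many $G_0$-orbits. Each of its members spans a connected subgraph of $X$.
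\end{lem}

\begin{proof}
Let $U\in\cC$ be a minimal solution of $(K,a,b)$. If $a$ or $b$ is an end, $K$ fixes a ray of $T$ going to it, and we replace it by a vertex of this ray beyond which the ray stays away from $\delta U$.

Consider the structure tree of the translates of $U$ and $U^c$. Extend $\pi$ to $X$ by mapping edges to segments and triangles to tripods. The preimage of the set of midpoints of edges is an invariant \emph{pattern}, whose components are \emph{tracks} \cite{Du}. It is determined by its number of points on each edge of $X$, which is at most $2M$. So only finitely many patterns arise as $U$ varies, and each has finitely many orbits of tracks.

Each track meets an edge at most once, and it separates $X$ into two components because $X$ is simply connected. It thus divides $\Omega$ into two sets. Both span connected subgraphs, as one sees by following the track through consecutive triangles. It suffices to show that $U$ is one of these sets.

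Among the tracks lying above the midpoint of the edge $U$, a finite non-zero number separate $a$ from $b$. They are linearly ordered and permuted by $K$, so $K$ preserves each of them. Let $\sigma$ be one, and let $U'\subset\Omega$ be its side containing $a$. Then $K\subset K_{U'}$.

Conversely, an element of $K_{U'}$ permutes the finitely many parallel tracks defining $U'$, and preserves their order. So it preserves $\sigma$ with its transverse orientation, and therefore preserves $U$. Thus $K_{U'}=K$, and $U'$ is a cut solving the original test. We have $\delta U'\subset\delta U$, and a strict inclusion would give $w_1(U')<w_1(U)$. So $\delta U'=\delta U$, and $U'=U$.
\end{proof}

There are only finitely many orbits of crossing pairs $(U,W)$ in $\cC$. Indeed, fix $W$ and a point $o\in\Omega$ fixed by $K_W$. If $U$ crosses $W$, the side of $U$ not containing $o$ is connected, so it contains an edge of $\delta W$. Up to the action of $K_W$, the cut $U$ therefore separates $o$ from one of finitely many points, and only finitely many members of $\cC$ do so.

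We may thus choose a second function $\mu_2$ as above, with values in $\N$, such that:
\begin{equation}\label{eq_diag}
\text{if $U,W\in\cC$ cross, then $\mu_2$ is non-zero at some point of $(U\cap W)\times(U^c\cap W^c)$.}
\end{equation}
From now on we use $\mu=(\mu_1,\mu_2)$. We order $\N^2$ lexicographically, and we denote the weight by $w=(w_1,w_2)$.

\begin{dfn}
A cut $U$ is \emph{efficient} if $w_1(U)\le M$ and $U$ minimizes $w$ among the solutions of some test. We denote the set of efficient cuts by $\cN$.
\end{dfn}

The set $\cN$ is contained in $\cC$, and is invariant under $\hG$ and under complementation. Any test solved by a cut of an edge of $T$ is solved by an efficient cut.

\subsection{Surgery}

Let $U,W$ be crossing cuts. We write $K=K_U$, $H=K_W$ and $J=K\cap H$. Say that $U$ is \emph{outer} for $W$ if $H$ fixes some point $o\in U^c$. At least one of $U,U^c$ is outer for $W$.

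If $U$ is outer for $W$, its $H$-translates are pairwise disjoint or equal. Indeed, they are nested and miss $o$. If $hU\subsetneq U$, the sets $h^{-n}U$ would be infinitely many translates separating a point of $U$ from $o$.

The weight of the part of $\delta W$ which lies inside $U$ is
\[
D(U,W)=e_J(U\cap W,U\setminus W)=D(U,W^c).
\]
Suppose that $U$ is outer for $W$. By disjointness, the coefficient of $\mu(x,y)$ in $D(U,W)$ is the number of translates $gW$ containing $x$ but not $y$, such that some $ghU$ with $h\in H$ contains both $x$ and $y$. In particular it is finite. Moreover, if $U'\subset U$ is another cut crossing $W$, then $U'$ is outer for $W$ and
\begin{equation}\label{eq_mono}
D(U',W)\le D(U,W).
\end{equation}

\begin{lem}\label{lem_surgery}
Let $U,W$ be crossing cuts, each outer for the other. Assume that no translate of $U$ or $U^c$ which is properly contained in $U$ crosses $W$. If $U_0=U\setminus\bigcup_{k\in K}kW$ is non-empty, it is a cut with stabilizer $K$, and
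\[
w(U_0)+D(W,U)+e_J(U\cap W,U^c\cap W^c)\le w(U)+D(U,W).
\]
\end{lem}

\begin{proof}
The set $U$ is partitioned into \emph{blocks}: the set $U_0$, and the sets $U\cap kW$ for $kJ\in K/J$. Two points of $U$ lie in distinct blocks if and only if some $kW$ separates them. The partition is $K$-invariant, so it can be transported to any translate of $U$.

A translate $V$ of $U$ or $U^c$ with $V\subsetneq U$ lies in a single block. Indeed, $V$ does not cross $kW$. Since $V^c\supset U^c$ meets both sides of $kW$, the set $V$ meets only one.

Let $U'=gU$ be distinct from $U$, and let $U'_0=gU_0$. We show that $U_0$ and $U'_0$ are nested and distinct. This is clear if $U\cap U'=\emptyset$. If $U'\subsetneq U$, then $U'$ is contained in $U_0$ or disjoint from it, and we conclude since $U'_0\subsetneq U'$. The case $U\subsetneq U'$ is symmetric.

There remains the case $U'^c\subsetneq U$. Let $B$ be the block of $U$ containing $U'^c$, and $B'$ the block of $U'$ containing $U^c$. We claim that $B\cup B'=\Omega$. Suppose that $x\notin B\cup B'$, so that $x\in U\cap U'$. Some side $A$ of some $kW$ contains $x$ and misses $U'^c$. Similarly, some side $A'$ of some $gk'W$ contains $x$ and misses $U^c$. Since $A$ crosses $U$ and $A'$ crosses $U'$, the sets
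\[
A\cap U^c\subset A\setminus A',\qquad A^c\cap U^c\subset A^c\cap A'^c,\qquad A'\cap U'^c\subset A'\setminus A
\]
are non-empty. As $x\in A\cap A'$, two translates of $W$ cross. This contradiction proves the claim.

Now $U_0$ equals $B$ or lies in $B^c$, and $U'_0$ equals $B'$ or lies in $B'^c$. Since $B^c\cap B'^c=\emptyset$, they are nested. They are distinct: if $U_0=B$, it contains $U'^c$, which is disjoint from $U'_0$; the case $U'_0=B'$ is symmetric; otherwise they are disjoint. Thus the translates of $U_0$ are nested, and its stabilizer is exactly $K$.

Decomposing $U$ into blocks gives
\begin{align*}
w(U)&=e_K(U_0,U^c)+D(W,U)+e_J(U\cap W,U^c\cap W^c),\\
e_K(U_0,U_0^c)&=e_K(U_0,U^c)+e_J(U_0,U\cap W)\le e_K(U_0,U^c)+D(U,W).
\end{align*}
The second computation is also valid for each pair $\{x,y\}\subset\Omega$ separately, before weighting. It shows that only finitely many translates of $U_0$ separate $x$ from $y$. So $U_0$ is a cut, and the inequality follows.
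\end{proof}

\begin{prop}\label{prop_nested}
Efficient cuts are pairwise nested.
\end{prop}

\begin{proof}
Suppose not. Among crossing pairs of efficient cuts with $U$ outer for $W$, choose one for which $D(U,W)$ is minimal.

There is no infinite chain $U\supsetneq U_1\supsetneq U_2\supsetneq\cdots$ of efficient cuts crossing $W$. Indeed, each $U_n$ is connected, so it contains an edge of $\delta W$. This edge is separated from a fixed point of $U^c$ by at least $n$ members of $\cC$. But $\delta W$ is bounded, and each edge of $X$ is separated by boundedly many members of $\cC$. By \eqref{eq_mono}, we may therefore assume that no efficient cut properly contained in $U$ crosses $W$.

Let $(K,a,b)$ be a test for which $U$ is a minimal solution. Replacing $W$ by $W^c$ if necessary, we may assume $a\notin W$. Then $K$ fixes a point of $U\setminus W$: the point $a$ if $a\in\Omega$, and all vertices far enough on a ray of $T$ going to $a$ otherwise. So $W$ is outer for $U$, and these fixed points lie in $U_0$.

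By Lemma \ref{lem_surgery}, the set $U_0$ is a cut solving $(K,a,b)$. We have $D(W,U)\ge D(U,W)$ by the choice of $(U,W)$, and $e_J(U\cap W,U^c\cap W^c)>0$ by \eqref{eq_diag}. Thus $w(U_0)<w(U)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_ext}}

Let $S$ be the structure tree of $\cN$, with its map $\pi:\Omega\to S$. The group $\hG$ acts on $S$. Edge stabilizers in $G_0$ are stabilizers of edges of $F$. So they are elliptic in $T$, and $S$ is a $\cK$-tree.

Blow up each vertex $v$ of $S$ into a copy of $T$, equipped with the action of the stabilizer of $v$. We get a $G_0$-tree $R$ with the same elliptic subgroups as $T$, and $\pi$ lifts to an equivariant map $\rho:\Omega\to R$. Replace $R$ by the convex hull of $\rho(\Omega)$. It is then cocompact, and it still collapses onto $S$. Let $Y_v\subset R$ be the preimage of $v$. After performing elementary collapses, we may assume that each $Y_v$ is reduced for the action of the stabilizer of $v$. The map $\rho$ induces a quasi-isometry $T\to R$.

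\begin{lem}\label{lem_end}
The stabilizer $P\subset G_0$ of any vertex $v$ of $S$ fixes a point or an end of $T$.
\end{lem}

\begin{proof}
Suppose not, and select ascending edges in $Y_v$ as in Subsection \ref{sec_red}. Then $\overline Y_v$ is not a point, so some edge $\eps=yz$ of $Y_v$ is not selected with either orientation. Let $K$ be its stabilizer.

If $P_y\ne K$, let $a$ be a vertex of $T$ fixed by $P_y$. The segment $[y,\rho(a)]$ is fixed by $P_y$, so it contains no edge with stabilizer $K$. If $P_y=K$, the end $\xi(y)$ is defined, and we let $a$ be the corresponding end of $T$. The ray from $y$ to $\rho(a)=\xi(y)$ lies in $Y_v$ and does not contain $\eps$. Define $b$ from $z$ in the same way. In all cases $K$ fixes $a$ and $b$, the geodesic from $\rho(a)$ to $\rho(b)$ contains $\eps$, and all its edges with stabilizer $K$ lie in $Y_v$.

The geodesic from $a$ to $b$ in $T$ is fixed pointwise by $K$. The image of one of its edges $e$ contains $\eps$, so the stabilizer of $e$ is exactly $K$. Thus $(K,a,b)$ is a test solved by a cut of $e$, hence by an efficient cut. This cut gives an edge of $R$ which has stabilizer $K$, separates $\rho(a)$ from $\rho(b)$, and is not collapsed in $S$. This is a contradiction.
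\end{proof}

In particular $G$ fixes no point of $S$. Its minimal subtree in $S$ is $\hG$-invariant, and is a collapse of its minimal subtree in $R$, which belongs to $\cD$. By Lemma \ref{lem_end}, we may apply Proposition \ref{prop_blow} with $G'=\hG$. This proves Theorem \ref{thm_ext}, hence Theorem \ref{thm_main}. \qed

\section{Acylindricity and JSJ splittings}\label{sec_jsj}

\begin{proof}[Proof of Theorem \ref{thm_acyl}]
We may assume that $T$ is not a point. It is then irreducible, since in a non-trivial minimal tree which is not irreducible every edge stabilizer fixes a ray. As $T$ is cocompact, the diameters of the fixed point sets of edge stabilizers have a common bound $k$.

Let $T'\in\cD$, and choose equivariant maps $f:T'\to T$ and $f':T\to T'$. An edge $\eps$ of $T'$ lies in the image under $f'$ of some edge $e$ of $T$, so $G_e\subset G_\eps$. Therefore $f$ maps $\eps$ into the fixed point set of $G_e$. This shows that $f$ is $k$-Lipschitz, so $\ell_T\le k\,\ell_{T'}$.

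Taking $T'=T^{\alpha\m}$, we get $\ell_T(\alpha(g))\le k\,\ell_T(g)$ for every $\alpha$ preserving $\cD$. Now apply Theorem \ref{thm_main}.
\end{proof}

Consider trees with edge stabilizers in $\cA$ in which every group of $\cH$ is elliptic. Recall from \cite{GL17} that such a tree is \emph{universally elliptic} if its edge stabilizers are elliptic in all of them. A \emph{JSJ tree} is a universally elliptic tree which dominates all universally elliptic trees.

\begin{proof}[Proof of Theorem \ref{thm_jsj}]
All minimal JSJ trees lie in the deformation space $\cD$ of $T$, so $\Phi$ preserves $\cD$. Conversely, suppose that $S\in\cD$ and that each edge stabilizer of $S$ fixes an edge of $T$. These stabilizers then belong to $\cA$ and are elliptic in all trees under consideration, so $S$ is a JSJ tree. Both assertions now follow from Theorems \ref{thm_main} and \ref{thm_acyl}.
\end{proof}

\section{Examples}\label{sec_ex}

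\subsection{Irreducibility is needed}\label{sec_bs}

Let $G=BS(1,6)=\Z[1/6]\rtimes\Z$, and let $T$ be the Bass--Serre tree of the usual ascending HNN extension. Its elliptic subgroups are the cyclic subgroups of $\Z[1/6]$. Let $\alpha$ act by multiplication by $2$ on $\Z[1/6]$ and trivially on $\Z$. It preserves both $\ell_T$ and the deformation space of $T$.

Suppose that a tree $S$ in this space is $\alpha$-invariant. Some power $\alpha^n$ with $n>0$ acts trivially on $S/G$, so it preserves the conjugacy class of a non-trivial cyclic subgroup of $\Z[1/6]$. This gives $2^n=6^k$ for some $k$, which is impossible. Thus Theorem \ref{thm_main} fails for trees with a fixed end.

\subsection{No maximal acylindrical tree}

We prove Theorem \ref{thm_nomax}. Let $\F=\langle a,b\rangle$ and $c=[a,b]$. Then $G=N\rtimes\F$, where $N$ is free on the elements $t_\gamma=\gamma t\gamma\m$, for $\gamma\in\F/\langle c\rangle$. The group $\F$ acts on $N$ by permuting this basis.

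Let $Y$ be an $\F$-tree, and let $Z\subset Y$ be a non-empty $c$-invariant subtree. For a vertex or edge $y$ of $Y$, set $N_y=\langle t_\gamma : y\subset\gamma Z\rangle$. Each $\gamma Z$ is connected and non-empty, so $N$ is the fundamental group of the tree of groups $(Y,N_y)$. Let $Y(Z)$ be its Bass--Serre tree. The group $G$ acts on $Y(Z)$, the subtree $Y$ is an $\F$-invariant fundamental domain for $N$, and $G_y=N_y\rtimes\F_y$ for $y$ in $Y$.

We define $T=Y(Z)$, with $Y$ the Cayley tree of $\F$ and $Z$ the axis of $c$. Its vertex stabilizers are the conjugates of $\langle t_{\gamma_1},\dots,t_{\gamma_4}\rangle$, where $\gamma_1Z,\dots,\gamma_4Z$ are the translates of the axis which contain the identity.

Let $Y_1$ be the Bass--Serre tree of $\F$ viewed as an HNN extension of $\langle a,bab\m\rangle$ over $\langle a\rangle$, with stable letter $b$. Define $Y_2$ by exchanging $a$ and $b$. In both trees $c$ is elliptic, and a non-trivial element of $\F$ fixes at most one edge. Let $Z_i\subset Y_i$ be a ball centred at a fixed point of $c$, large enough for $\gamma_1Z_i,\dots,\gamma_4Z_i$ to have a common vertex. Then $T$ dominates $T_i=Y_i(Z_i)$.

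\begin{lem}
The trees $T_1$ and $T_2$ are acylindrical.
\end{lem}

\begin{proof}
First let $g\in N$ be non-trivial. The groups $N_e$ are free factors of $N$, hence malnormal, so $g$ fixes at most one edge in each $N$-orbit. A segment fixed by $g$ therefore embeds into $Y_i=T_i/N$. Its image lies in $\gamma Z_i$, for any letter $t_\gamma$ occurring in the cyclic reduction of $g$. So its length is at most the diameter of $Z_i$.

Now suppose that $g\notin N$ fixes two edges. Its image $f\in\F$ fixes at most one edge of $Y_i$. After conjugating by $N$, we may thus assume that the two edges are $e\subset Y_i$ and $ne$, with $n\in N\setminus N_e$. Then $g\in N_ef$, and conjugation by $f$ preserves the double coset $N_enN_e$. It fixes the unique shortest word in this double coset, hence some letter $t_\gamma$. So $f$ is conjugate to a power of $c$. This is impossible, since $f$ is conjugate to a non-trivial power of $a$ or $b$.
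\end{proof}

Suppose finally that an almost acylindrical tree $T^*$ dominates $T_1$ and $T_2$. The group $\langle c,t\rangle\simeq\Z^2$ is elliptic in $T^*$, for otherwise an infinite subgroup would fix a line. In particular $c$ is elliptic. An element of $\F$ which is elliptic in $T^*$ is elliptic in $Y_1$ and $Y_2$, so its exponent sums in $b$ and in $a$ vanish. The elliptic elements of $\F$ therefore generate exactly $[\F,\F]$, which is the normal closure of $c$. By (F4), the quotient $\Z^2$ is free. This contradiction proves Theorem \ref{thm_nomax}. \qed

\end{document}
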